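\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\cp}{\capp_p}
\newcommand{\Cp}{C_p}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\rm loc}}
\newcommand{\setm}{\setminus}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Failure of the strong comparison principle\\
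for finely $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
We show that the strong comparison principle of linear fine potential
theory has no counterpart for any $p\ne2$. In fact, every compact set is the
contact set of two ordered finely $p$-harmonic functions on a fine domain,
which is obtained from an ordinary domain by removing a set of arbitrarily
small capacity. This holds in unweighted $\R^n$ for $1<p\le n$, $p\ne 2$,
including the plane, where the principle is true on ordinary domains.
More generally, it holds in every complete metric space with a doubling
measure and a $p$-Poincar\'e inequality in which the points of capacity zero
are dense. The proof rests on a homogenization theorem for perforated sets in
such spaces. We also construct, for every $p\ne2$, two distinct ordered
$p$-superharmonic functions in a planar rectangle which have the same smooth
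Riesz measure and agree on half of the rectangle.}

\section{Introduction}

If $u\le v$ are harmonic in a domain, then either $u<v$ everywhere or
$u\equiv v$. It is an old question in nonlinear potential theory how much of
this \emph{strong comparison principle} survives for the $p$-Laplace equation
$\Delta_pu=0$ with $p\ne2$. Manfredi~\cite{Man} proved it for planar domains.
In higher dimensions it holds as long as one of the gradients does not vanish,
see Tolksdorf~\cite{Tol}, but it is open in general, as is the related problem
of unique continuation, see Alessandrini~\cite{Ale}. In metric spaces,
Bj\"orn--Bj\"orn--Eriksson-Bique--Zhou~\cite{BBEZ} obtained a counterexample by
giving the plane a specially chosen non-Euclidean structure.

In the linear theory the principle extends to \emph{fine domains}, i.e.\ to sets
which are open and connected in the fine topology, see
Fuglede~\cite[Theorem~12.6]{Fug}. It is one of the main rigidity properties left
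in that setting, since unique continuation fails for finely harmonic functions,
by Lyons~\cite{Lyons}. The nonlinear fine theory was begun by
Kilpel\"ainen--Mal\'y~\cite{KiMa}, and Latvala~\cite{Lat} obtained a strong form
of the minimum principle, which is a comparison with constants.
Bj\"orn--Bj\"orn--Latvala developed the Dirichlet problem~\cite{BBLdir},
convergence theorems~\cite{BBLconv} and the Perron method~\cite{BBLperron} on
finely open subsets of metric spaces. These works rely on the weak comparison
principle. As far as we know, it has not been decided whether the strong one holds.

In this paper we show that it fails for every $p\ne2$, and that it fails as badly
as possible: any compact set can be the contact set. We first state the result for
the usual $p$-Laplacian. The range $p\le n$ is precisely the one in which the fine
topology differs from the Euclidean topology.

\begin{thm}\label{thm-Rn}
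Let $1<p\le n$, $p\ne2$, and $\eps>0$. Let $F$ be a nonempty compact subset of a
ball $\Om$ in unweighted $\R^n$. Then there is a countable union
$E\subset\Om\setm F$ of pairwise disjoint closed balls such that $\Cp(E)<\eps$ and
$U=\Om\setm E$ is a fine domain, and there are
$u,v\in C(\overline\Om)\cap W^{1,p}(\Om)$ which are finely $p$-harmonic in $U$ and
satisfy
\[
 u=v\quad\text{on }F\qquad\text{and}\qquad u<v\quad\text{in }\overline\Om\setm F.
\]
\end{thm}

Thus two ordered solutions can touch at exactly one point, or agree exactly on a
closed ball. For $1<p<n=2$ we see that Manfredi's theorem does not extend to fine
domains.

No special geometry is needed for this. Let $X$ be a complete metric space with
a doubling measure and a $p$-Poincar\'e inequality. Our main result applies to
every such space with sufficiently many points of capacity zero, for instance to
all Ahlfors $Q$-regular ones with $p\le Q$.

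\begin{thm}\label{thm-main}
Let $1<p<\infty$, $p\ne2$, and assume that $\{x:\Cp(\{x\})=0\}$ is dense in $X$.
Let $\Om$ be a bounded domain with $\Cp(X\setm\Om)>0$, let $F\subset\Om$ be
nonempty and compact, and let $\eps>0$. Then there are a fine domain $U$, with
$F\subset U\subset\Om$ and $\Cp(\Om\setm U)<\eps$, and bounded functions
$u,v\in\Nploc(X)$ with the following properties\/\textup{:}
\begin{enumerate}
\item $u|_U$ and $v|_U$ are continuous and finely $p$-harmonic in $U$.
\item $u=v=0$ on $F$, while $u<v$ everywhere in $X\setm F$.
\item There is a nondecreasing function $\de:(0,\infty)\to(0,\infty)$ such that if
$f\in\Nploc(X)$ and
\begin{equation}\label{eq-data}
 |f(x)-u(x)|\le\de(\dist(x,F))\quad\text{for }x\in X\setm U,
\end{equation}
then the solution of the Dirichlet problem in $U$ with boundary data $f$ has a
representative which is continuous in $U$ and vanishes on $F$.
\end{enumerate}
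\end{thm}

Part~(c) shows that the phenomenon is stable. Small changes of the boundary data
away from $F$ have no effect at all on the solution in $F$.

The mechanism is as follows. Dirichlet conditions on many tiny holes act as a term
of order zero in the equation. In $\R^n$ this is the ``strange term'' of
Cioranescu--Murat~\cite{CM}, see Dal Maso--Defranceschi~\cite{DD} for the
nonlinear case. Two families of holes, carrying the values $\phi_1$ and $\phi_2$,
lead to
\begin{equation}\label{eq-model}
 \Delta_pu=\ga\bigl(\Phi(u-\phi_1)+\Phi(u-\phi_2)\bigr),
 \qquad\text{where }\Phi(t)=|t|^{p-2}t,
\end{equation}
and $\ga>0$ is the capacity of the holes per unit volume. If $p>2$ and
$\phi_1=-\phi_2\ne0$, then the right-hand side is comparable to $u$ for small $u$,
while the left-hand side has degree $p-1>1$. If $p<2$ and $\phi_1=\phi_2$ is a
nonconstant affine function, then the left-hand side is essentially linear in
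$u-\phi_1$, while the right-hand side has degree $p-1<1$. In both cases, small
perturbations are completely absorbed, however small $\ga$ is. That strong
absorption creates dead cores and can destroy strong comparison is well known,
see V\'azquez~\cite{Vaz} and Cuesta--Tak\'a\v{c}~\cite{CT}. Our point is that this
effect can be produced for the \emph{homogeneous} equation, by a set of holes which
is thin at every point of $F$. To do so in metric spaces, where there is no
periodicity, no scaling and in general no equation, we prove a homogenization
result (Theorem~\ref{thm-hom}) which may be of independent interest.

The same mismatch between the exponents $p$ and $2$ gives a counterexample for
$p$-superharmonic functions on an ordinary open set.

\begin{thm}\label{thm-Riesz}
Let $1<p<\infty$, $p\ne2$, and $Q=(0,1)\times(-1,1)\subset\R^2$. There are
$0\le f\in C^\infty(\overline Q)$ and $u,v\in C(\overline Q)\cap W^{1,p}(Q)$ such that
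\[
 -\Delta_pu=-\Delta_pv=f\quad\text{and}\quad u\le v\quad\text{in }Q,
\]
$u=v$ in $(0,1)\times(-1,0]$, and $u\not\equiv v$.
\end{thm}

Adding dummy variables gives examples in all dimensions $n\ge2$. In the plane the
strong comparison principle holds when $f\equiv0$, by~\cite{Man}. It also holds for
strictly positive Lipschitz sources $f(u)$ when $p>(2n+2)/(n+2)$, by
Damascelli--Sciunzi~\cite{DS}, see Le~\cite{Le} for a recent improvement. For
$f\ge0$ there is a global version with zero boundary values~\cite{CT}.
Theorem~\ref{thm-Riesz} shows that there is no local version for $f\ge0$.

We do not settle the classical problem for $p$-harmonic functions on \emph{open}
subsets of $\R^n$, $n\ge3$. Our results show that a proof of it could tolerate
neither a thin exceptional set nor a smooth nonnegative source.

The paper is organized as follows. Section~\ref{sect-prelim} collects the results
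that we use from the literature. In Section~\ref{sect-fine} we recall the fine
notions and construct the individual holes, and in Section~\ref{sect-hom} we prove
the homogenization theorem. It is combined with one-dimensional barriers in
Section~\ref{sect-shield}. Theorems~\ref{thm-Rn} and~\ref{thm-main} are proved in
Section~\ref{sect-contact}, and Theorem~\ref{thm-Riesz} in Section~\ref{sect-Riesz},
which can be read independently.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{In Sections~\ref{sect-prelim}--\ref{sect-contact}, $1<p<\infty$ and $X$ is a
complete metric space with more than one point. It carries a doubling measure $\mu$
and supports a $p$-Poincar\'e inequality with dilation constant $\lambda\ge1$.
We set $\La=2\lambda$.}

\medskip

We use the notation of Bj\"orn--Bj\"orn~\cite{BB}. Thus $g_f$ is the minimal
$p$-weak upper gradient of $f$, and the Newtonian space $\Np(X)$ consists of the
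everywhere defined functions with $\|f\|_{\Np(X)}^p=\int_X(|f|^p+g_f^p)\,d\mu<\infty$.
Those which vanish outside $A$ form $\Np_0(A)$. The capacity $\Cp(A)$ is the infimum
of $\|f\|_{\Np(X)}^p$ over all $f$ with $f\ge1$ on $A$, and $\cp(A,B)$ is the infimum
of $\int_Xg_f^p\,d\mu$ over all such $f\in\Np_0(B)$. We write $f_B$ for the mean of
$f$ over a ball $B$. A domain is a nonempty connected open set.

The following facts can be found in \cite[Chapters~1--6]{BB}. The space $X$ is proper
and $L$-quasiconvex for some $L$, and so it is connected and locally connected. The
measure $\mu$ has no atoms, Lipschitz functions are dense in $\Np(X)$, and $\Cp$ is an
outer capacity. Newtonian functions which agree a.e.\ agree outside a set of capacity
zero, and $g_f=g_h$ a.e.\ on $\{f=h\}$. There is $p^*>p$ such that, for all balls $B$
of radius $s$,
\begin{equation}\label{eq-SP}
 \Bigl(\frac1{\mu(B)}\int_B|f-f_B|^{p^*}\,d\mu\Bigr)^{1/p^*}
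 \le Cs\Bigl(\frac1{\mu(B)}\int_{\La B}g_f^p\,d\mu\Bigr)^{1/p}.
\end{equation}
If $s<\frac14\diam X$, then
\begin{equation}\label{eq-Fr}
 \|f\|_{L^p(B)}\le Cs\|g_f\|_{L^p(B)}\quad\text{for }f\in\Np_0(B).
\end{equation}
A similar inequality holds in $\Np_0(G)$ for every bounded $G$ with $\Cp(X\setm G)>0$.
From \eqref{eq-SP} and H\"older's inequality we obtain
\begin{equation}\label{eq-small}
 \|f\|_{L^p(B)}\le C\theta^{1/p-1/p^*}s\|g_f\|_{L^p(\La B)}
 \quad\text{if }\frac{\mu(B\cap\{f\ne0\})}{\mu(B)}\le\theta\le\frac12 .
\end{equation}
A pointwise limit of a bounded sequence in $\Np$ belongs to $\Np$, and the $p$-energy
is lower semicontinuous under such limits and under limits in $L^p$, see
\cite[Lemma~6.2 and Corollary~6.3]{BB}. If $G$ is bounded, then every bounded sequence
in $\Np_0(G)$ has a subsequence converging in $L^p$ to a function in $\Np_0(G)$, by the
same results and Haj\l asz--Koskela~\cite[Theorem~8.1]{HK}.

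Let $G$ be bounded and open with $\Cp(X\setm G)>0$, and let $f\in\Nploc(X)$. Then
$H_Gf$ denotes the unique minimizer of $\int_Gg_z^p\,d\mu$ among $z\in f+\Np_0(G)$ which
is continuous in $G$. It is $p$-harmonic in $G$, and $H_Gf=f$ if $f$ is $p$-harmonic
in $G$. The \emph{comparison principle} says that $H_Gf_1\le H_Gf_2$ in $G$ whenever
$f_1\le f_2$ on $\partial G$. Uniformly bounded families of $p$-harmonic functions are
locally equicontinuous, and a function $z$ which is $p$-harmonic in $B(x,2s)$ satisfies
\begin{equation}\label{eq-Cacc}
 s^p\int_{B(x,s)}g_z^p\,d\mu\le C\mu(B(x,s))\Bigl(\osc_{B(x,2s)}z\Bigr)^p,
\end{equation}
see \cite[Chapter~8]{BB}. If $K\subset G$ is compact, then there is an open set $G'$
with $K\subset G'\Subset G$ which is \emph{regular}, so that $H_{G'}f$ is continuous on
$X$ for all Lipschitz $f$, see \cite[Theorem~14.1]{BB}.

In one place we use the differential of Cheeger~\cite{Ch}, see also
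\cite[Section~13.5]{HKST}. It is a linear map $f\mapsto Df$ on $\Nploc(X)$, where
$Df(x)$ lies in a finite-dimensional normed space depending on $x$, such that
$|Df|=g_f$ a.e. For bounded functions it obeys the product rule and the chain rule for
compositions with $C^1$ functions. The norms need not be smooth or strictly convex.

\section{Fine topology and small holes}\label{sect-fine}

A set $E$ is \emph{thin} at $x$ if
\[
 \int_0\biggl(\frac{\cp(E\cap B(x,r),B(x,2r))}{\cp(B(x,r),B(x,2r))}\biggr)^{1/(p-1)}
 \frac{dr}{r}<\infty,
\]
and $U$ is \emph{finely open} if its complement is thin at all points of $U$. It is
immediate that nonempty finely open sets have positive capacity. Finely open sets are
quasiopen, and hence measurable and $p$-path open. The latter means that their
preimages under $p$-almost every curve are relatively open, see
\cite[Theorem~3.4]{BBLdir}.

The next definition is taken from \cite[Definition~4.1]{BBLconv}.

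\begin{deff}
A function $u$ on a finely open set $U$ is \emph{finely $p$-harmonic} if it is finely
continuous, and if $u\in\Np(V)$ and
\[
 \int_Vg_u^p\,d\mu\le\int_Vg_{u+\phi}^p\,d\mu\quad\text{for all }\phi\in\Np_0(V),
\]
whenever $V\Subset U$ is finely open and $\cp(V,U)<\infty$.
\end{deff}

Let $U$ be bounded and finely open with $\Cp(X\setm U)>0$. A \emph{solution of the
Dirichlet problem} in $U$ with data $f\in\Nploc(X)$ is a minimizer of
$\int_Ug_z^p\,d\mu$ among $z\in f+\Np_0(U)$. It is unique up to sets of capacity zero,
and it does not matter whether $g_z$ is taken with respect to $U$ or $X$, see
\cite[Corollary~3.7 and Theorem~4.2]{BBnonopen}. A solution which is continuous in $U$
is clearly finely $p$-harmonic.

\begin{lem}\label{lem-glue}
Let $G$ be open.
\begin{enumerate}
\item If $V_1,V_2\subset G$ are disjoint and finely open, and $f\in\Nploc(G)$ vanishes
on $G\setm(V_1\cup V_2)$, then $g_f$ is a $p$-weak upper gradient of $f\chi_{V_1}$
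in $G$.
\item If $G$ is connected, $A\subset G$ is measurable and $0$ is a $p$-weak upper
gradient of $\chi_A$ in $G$, then $\Cp(A)=0$ or $\Cp(G\setm A)=0$.
\end{enumerate}
In particular, every domain is a fine domain.
\end{lem}

\begin{proof}
(a) For $p$-almost every curve in $G$, the preimages of $V_1$ and $V_2$ are relatively
open and the upper gradient inequality for $f$ holds on all subcurves. We only need to
consider such a curve with exactly one end point $x$ in $V_1$. By connectedness it is
not contained in $V_1\cup V_2$. It therefore passes through a zero of $f$, and so
$|f(x)|$ is at most the integral of $g_f$ along it.

(b) By the Poincar\'e inequality, $\chi_A$ is a.e.\ equal to a constant, first locally
and then in $G$. Being Newtonian, it equals this constant outside a set of capacity
zero.

The last statement follows from (a), with $f\equiv1$, and (b).
\end{proof}

We need holes of approximately prescribed capacity which do not disconnect the space
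locally.

\begin{lem}\label{lem-hole}
There are $c_0,C>0$, depending only on $X$ and $p$, with the following property. Let
$B=B(x,s)$, where $\Cp(\{x\})=0$ and $s<\frac14\diam X$, and let
$0<a\le c_0s^{-p}\mu(B)$. Then there is a compact set $K\subset\frac12B$ such that
\[
 a\le\cp(K,B)\le Ca
\]
and $B\setm K$ is contained in one component of $\La B\setm K$. In $\R^n$, $n\ge2$, the
set $K$ is a closed ball.
\end{lem}

\begin{proof}
Let $K_\rho=\{y:d(x,y)\le\rho\}$ and $c(\rho)=\cp(K_\rho,B)$. Since $\Cp$ is an outer
capacity, $c(\rho)\to0$ as $\rho\to0$. By \eqref{eq-Fr}, $c(s/8)\ge a$ if $c_0$ is small.
Moreover, $c(2\rho)\le Cc(\rho)$ for $\rho\le s/16$. Indeed, let $0\le\psi\le1$ be
admissible for $c(\rho)$, and let $0\le\zeta\le1$ be $1/\rho$-Lipschitz with $\zeta=1$ on
$K_{2\rho}$ and $\zeta=0$ outside $B(x,3\rho)$. Then $1-(1-\psi)(1-\zeta)$ is admissible
for $c(2\rho)$. Its energy is at most $C\int_Xg_\psi^p\,d\mu$ by \eqref{eq-SP} on
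$B(x,3\rho)$, since $1-\psi=0$ on $K_\rho$. Consequently, there is $\rho\le s/8$ with
$a\le c(\rho)\le Ca$.

Suppose that two points $y_1,y_2\in B\setm\frac12B$ lie in different components $G_1$
and $G_2$ of $\La B\setm K_\rho$. By quasiconvexity, $B(y_l,s/4L)\subset G_l$, and so
both components occupy a fixed proportion of $2B$. Let $0\le\psi\le1$ be admissible for
$c(\rho)$, with energy at most $2c(\rho)$. By Lemma~\ref{lem-glue},
$h=(1-\psi)\chi_{G_1}$ satisfies $g_h\le g_\psi$ in $\La B$. The Poincar\'e inequality
for $h$ and \eqref{eq-Fr} for $\psi$ give
\[
 \frac1{\mu(2B)}\int_{2B}|\chi_{G_1}-h_{2B}|\,d\mu\le Cc_0^{1/p},
\]
which is impossible if $c_0$ is small.

Hence the nonempty set $B\setm\frac12B$ lies in a single component $G$ of
$\La B\setm K_\rho$. Put $K=B\setm G=K_{s/2}\setm G$. This is a compact subset of
$\frac12B$ containing $K_\rho$, and $B\setm K\subset G\subset\La B\setm K$. The sets
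$X\setm K$ and $K\setm K_\rho$ are open. So if $0\le\psi\le1$ is admissible for
$c(\rho)$, then $1-(1-\psi)\chi_{X\setm K}$ is admissible for $\cp(K,B)$ and has no
larger energy, by Lemma~\ref{lem-glue}. Thus $\cp(K,B)=c(\rho)$. In $\R^n$, $n\ge2$, we
have $K=K_\rho$.
\end{proof}

\begin{deff}\label{def-perf}
A \emph{perforation} of an open set $S$ is a finite union $E$ of compact sets $K_\al$,
called \emph{holes}, together with balls $B_\al=B(x_\al,s)$, such that the balls
$\La B_\al$ are pairwise disjoint subsets of $S$, $K_\al\subset\frac12B_\al$, and
$B_\al\setm K_\al$ is contained in one component of $\La B_\al\setm K_\al$.
\end{deff}

\section{The Dirichlet problem in perforated sets}\label{sect-hom}

\emph{In Sections~\ref{sect-hom}--\ref{sect-contact} we assume that the points of
capacity zero are dense in $X$.}

\medskip

Let $S$ be a bounded open set with $\Cp(X\setm S)>0$. Let $\nu\ll\mu$ be a finite
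measure which is concentrated on a compact set $Z\subset S$ and satisfies
\begin{equation}\label{eq-nu}
 \lim_{s\to0}\,\sup_{x\in Z}\frac{s^p\nu(B(x,s))}{\mu(B(x,s))}=0 .
\end{equation}
For $\phi_1,\phi_2\in C(X)$ we consider the functional
\[
 J(z)=\int_Sg_z^p\,d\mu+R(z),\qquad\text{where }
 R(z)=\sum_{l=1}^2\int_Z|z-\phi_l|^p\,d\nu .
\]

\begin{thm}\label{thm-hom}
There are perforations $E^i$ of $S$, $i=1,2,\dots$, with radii $s_i\to0$, with
$\dist(x_\al,Z)<s_i$ and $\sum_\al\cp(K_\al,B_\al)\le C\nu(Z)$, and with a type
$l(\al)\in\{1,2\}$ assigned to each hole, such that the following holds. Here $C$
depends only on $X$ and $p$.

Let $\phi_1,\phi_2\in C(X)$ and $b\in C(X)\cap\Nploc(X)$ be such that
$J(b)\le J(b+w)$ for all bounded $w\in\Np_0(S)$. Let $b_i$ be the solution of the
Dirichlet problem in $S\setm E^i$ with data $b$ on $X\setm S$ and with the constant
data $\phi_{l(\al)}(x_\al)$ on $K_\al$. Then $b_i\to b$ in $L^p(S)$ and locally
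uniformly in $S\setm Z$.
\end{thm}

It will be important that the perforations do not depend on $\phi_1$, $\phi_2$ or $b$.

\begin{proof}
\emph{Step} 1. \emph{The perforations.}
Fix $i$ and split $Z$ into finitely many sets $P$ of diameter less than $1/i$. Let
$s=s_i<1/i$ be small. Choose a maximal $4\La s$-separated set $\{y_\al\}\subset Z$ and a
Borel partition $\{Q_\al\}$ of $Z$ with $Q_\al\subset B(y_\al,4\La s)$. Discard the
indices with $\nu(Q_\al)=0$. Pick $x_\al\in B(y_\al,s)$ with $\Cp(\{x_\al\})=0$ and let
$B_\al=B(x_\al,s)$. The balls $\La B_\al$ are pairwise disjoint, and
$\mu(Q_\al)\le C\mu(B_\al)$. If $s$ is small enough, then $\La B_\al\subset S$, and
\eqref{eq-nu} and Lemma~\ref{lem-hole} provide holes $K_\al$ with
\begin{equation}\label{eq-a}
 2\nu(Q_\al)\le a_\al:=\cp(K_\al,B_\al)\le C\nu(Q_\al).
\end{equation}
Since $\nu$ has no atoms, we can also require that $\max_\al a_\al$ times the number of
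sets $P$ is less than $1/i$.

For each $P$, list the indices with $y_\al\in P$, and let $m_P$ be the sum of the
corresponding $\nu(Q_\al)$. Assign type~1 to consecutive indices until the sum of the
$a_\al$ first reaches $m_P$, and then type~2 until the total sum first reaches $2m_P$.
Discard the remaining indices. For each type, the sum of the $a_\al$ differs from $m_P$
by at most $\max_\al a_\al$. Let $E^i$ be the union of the retained holes. By uniform
continuity on bounded sets,
\begin{equation}\label{eq-weak}
 \lim_{i\to\infty}\sum_{l(\al)=l}a_\al h(x_\al)=\int_Zh\,d\nu
 \quad\text{for }h\in C(X)\text{ and }l=1,2.
\end{equation}
We write $c_\al=\phi_{l(\al)}(x_\al)$ below.

\medskip
\emph{Step} 2. \emph{The upper bound.}
Choose $\psi_\al\in\Np_0(B_\al)$ with $0\le\psi_\al\le1$, $\psi_\al=1$ on $K_\al$ and
energy at most $(1+1/i)a_\al$. For $0<\tau<1$, let
\[
 \tilde\psi_\al=\frac{(\psi_\al-\tau)_+}{1-\tau}\quad\text{and}\quad
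 z_i=b+\sum_\al(c_\al-b)\tilde\psi_\al .
\]
Then $z_i$ has the same boundary data as $b_i$. It equals $b$ outside
$\bigcup_\al\{\psi_\al>\tau\}$, and by \eqref{eq-Fr} this set has measure at most
$C\tau^{-p}s_i^p\nu(Z)\to0$. The integral of $g_b^p$ over it thus tends to $0$. In
$B_\al$ we have $g_{z_i}\le g_b+|c_\al-b|g_{\tilde\psi_\al}$. Minkowski's inequality,
\eqref{eq-weak} and the continuity of $b$ therefore give
\[
 \limsup_{i\to\infty}\int_Sg_{z_i}^p\,d\mu\le\int_Sg_b^p\,d\mu+(1-\tau)^{-p}R(b).
\]
Using the minimality of $b_i$ and letting $\tau\to0$, we obtain
\begin{equation}\label{eq-upper}
 \limsup_{i\to\infty}\int_Sg_{b_i}^p\,d\mu\le J(b).
\end{equation}

\medskip
\emph{Step} 3. \emph{The lower bound.}
The functions $b_i$ are uniformly bounded in $S$ by the comparison principle, and
$b_i-b$ is bounded in $\Np_0(S)$ by \eqref{eq-upper}. Consider any subsequence, still
denoted $b_i$, which converges in $L^p(S)$. Its limit has a representative $z$ such that
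$z-b\in\Np_0(S)$ is bounded. We claim that
\begin{equation}\label{eq-lower}
 \liminf_{i\to\infty}\int_Sg_{b_i}^p\,d\mu\ge J(z).
\end{equation}

Fix $0<\tau<1$, let $T_\tau$ denote truncation at the levels $\pm\tau$, and put
\[
 \rho_i=(b_i-z)-T_\tau(b_i-z),\qquad A_i=\{|b_i-z|>\tau\},\qquad
 \theta_i=\mu(A_i)^{1/2}.
\]
Then $\theta_i\to0$ and $b_i-\rho_i\to z$ in $L^p(S)$. Outside $A_i$ we have $\rho_i=0$,
while $g_{b_i-\rho_i}=g_z$ and $g_{\rho_i}\le g_{b_i}+g_z$ a.e.\ in $A_i$. As
$\int_{A_i}g_z^p\,d\mu\to0$, it follows that
\[
 \int_Sg_{b_i}^p\,d\mu\ge\int_Sg_{b_i-\rho_i}^p\,d\mu+\int_Sg_{\rho_i}^p\,d\mu-o(1).
\]
By the lower semicontinuity of the energy, \eqref{eq-lower} will follow once we show that
\begin{equation}\label{eq-rho}
 R(z)^{1/p}\le\liminf_{i\to\infty}\|g_{\rho_i}\|_{L^p(S)}+C\tau,
\end{equation}
with $C$ independent of $\tau$.

We can approximate $z$ in $\Np(S)$ by uniformly bounded Lipschitz functions. Since
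$\nu\ll\mu$, they also converge in $L^p(\nu)$. Choose one of them, $\tilde z$, such that
$f=z-\tilde z$ satisfies $\|g_f\|_{L^p(S)}<\tau$ and $\|f\|_{L^p(\nu)}<\tau$. Call $\al$
\emph{good} if
\[
 \mu(A_i\cap B_\al)\le\theta_i\mu(B_\al)\quad\text{and}\quad|f_{B_\al}|\le\tau,
\]
and \emph{bad} otherwise. The bad balls have total measure at most
$\theta_i+\|f\|_{L^1(S)}/\tau$, and up to a constant factor the same is true for the
corresponding $Q_\al$. By \eqref{eq-a} and the absolute continuity of $\nu$, we may
therefore choose $\tilde z$ so close to $z$ that
\begin{equation}\label{eq-bad}
 \sum_{\al\text{ bad}}a_\al\le\tau^p\quad\text{for all large }i.
\end{equation}

Let $\al$ be good. Take a $2/s_i$-Lipschitz function $0\le\zeta\le1$ which is $1$ on
$\frac12B_\al$ and $0$ outside $B_\al$, and let
$h=\zeta|\rho_i+f-f_{B_\al}|\in\Np_0(B_\al)$. Since
$\rho_i+f=b_i-\tilde z-T_\tau(b_i-z)$ and $\tilde z$ is Lipschitz, we have
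\[
 h\ge|c_\al-\tilde z(x_\al)|-3\tau\quad\text{on }K_\al,
\]
provided that $i$ is large. The definition of $a_\al$, together with \eqref{eq-small}
for $\rho_i$ and \eqref{eq-SP} for $f$, now yields
\begin{align*}
 a_\al^{1/p}\bigl(|c_\al-\tilde z(x_\al)|-3\tau\bigr)&\le\|g_h\|_{L^p(B_\al)}\\
 &\le\bigl(1+C\theta_i^{1/p-1/p^*}\bigr)\|g_{\rho_i}\|_{L^p(\La B_\al)}
   +C\|g_f\|_{L^p(\La B_\al)}.
\end{align*}
Take $\ell^p$-norms over the good indices and use \eqref{eq-bad} for the bad ones. As the
balls $\La B_\al$ are disjoint, we get
\[
 \Bigl(\sum_\al a_\al|c_\al-\tilde z(x_\al)|^p\Bigr)^{1/p}
 \le(1+o(1))\|g_{\rho_i}\|_{L^p(S)}+C\tau .
\]
By \eqref{eq-weak}, the left-hand side tends to $R(\tilde z)^{1/p}\ge R(z)^{1/p}-2\tau$.
This proves \eqref{eq-rho}, and thus \eqref{eq-lower}.

\medskip
\emph{Step} 4. \emph{Identification of the limit.}
By \eqref{eq-upper} and \eqref{eq-lower}, $z$ is also a minimizer of $J$. We adapt the
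uniqueness argument from \cite[Theorem~7.14]{Ch}. Comparing with $\frac12(b+z)$ and using
the strict convexity of $|t|^p$ shows that $g_z=g_b$ $\mu$-a.e.\ and $z=b$ $\nu$-a.e. For
$c\in\R$, the competitor $z_c=\max\{z,\min\{b,c\}\}$ then satisfies
\[
 J(z_c)=J(b)-\int_{\{z<c<b\}}g_b^p\,d\mu .
\]
Letting $c$ run through the rationals gives $g_z=g_b=0$ a.e.\ on $\{z<b\}$, and by
symmetry also on $\{b<z\}$. Hence $g_{z-b}=0$ a.e., and so $z=b$ a.e.

Thus the whole sequence $b_i$ tends to $b$ in $L^p(S)$. If $G\Subset S\setm Z$ is open,
then $b_i$ is $p$-harmonic in $G$ for all large $i$. The convergence is therefore locally
uniform in $S\setm Z$, by equicontinuity.
\end{proof}

\section{One-dimensional barriers and shields}\label{sect-shield}

We begin with barriers for the one-dimensional version of \eqref{eq-model}. This is the
only step in the proof of Theorem~\ref{thm-main} where $p\ne2$ is used. Let
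\[
 T=\bigl[\tfrac15,\tfrac25\bigr]\cup\bigl[\tfrac35,\tfrac45\bigr].
\]

\begin{lem}\label{lem-ode}
Let $p\ne2$ and $\ga>0$. There are continuous functions $\phi_1,\phi_2:[0,1]\to[-\ga,\ga]$
and $\kappa_0>0$ with the following property. If $\sigma\in\{-1,1\}$ and
$k,k'\in(\eta,\kappa_0]$ for some $\eta>0$, then there is $y\in C^1([0,1])$ such that
$q:=\Phi(y')\in C^1([0,1])$,
\begin{gather}
 q'=0\ \text{ outside }T,\qquad
 q'\le\ga\sum_{l=1}^2\Phi(y-\sigma\phi_l)\ \text{ on }T,\label{eq-ode}\\
 y\bigl(\tfrac1{10}\bigr)<y(0)=k,\qquad y\bigl(\tfrac12\bigr)<\eta,\qquad
 y\bigl(\tfrac9{10}\bigr)<y(1)=k'.\label{eq-values}
\end{gather}
\end{lem}

\begin{proof}
We shall take $\phi_l(1-t)=\phi_l(t)$, and construct $y$ on $[0,\frac12]$ so that
$y=\frac12\eta$ on $[\frac25,\frac12]$. The other half of $y$ is then obtained by
reflecting the same construction with $k'$ in place of $k$. Write
$\beta(t,r)=\ga\sum_l\Phi(r-\sigma\phi_l(t))$, which is continuous, and strictly increasing
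in $r$.

Fix a compact interval $I\subset(\frac15,\frac3{10})$ and a smooth nonincreasing function
$\zeta$ which is $1$ to the left of $I$ and $0$ to the right of $I$. Fix an integer $N\ge3$
with $(N-1)|p-2|\ge2$, and let $h=a\zeta^N$, where $0\le a\le\kappa_0$. We first choose
$\phi_1$, $\phi_2$, $\kappa_0$ and a $C^1$ function $\omega$, supported in
$(\frac15,\frac25)$, such that $Y=\sigma\omega+h$ satisfies $\Phi(Y')\in C^1$ and
\begin{equation}\label{eq-Y}
 (\Phi(Y'))'\le\beta(t,Y)\quad\text{on }\bigl[\tfrac15,\tfrac25\bigr].
\end{equation}

If $p>2$, let $\omega=0$, $\phi_1=\ga$ and $\phi_2=-\ga$. Then
\[
 (\Phi(h'))'\le Ca^{p-1}\zeta^{(N-1)(p-2)+N-2}\le Ca^{p-2}h,
\]
whereas $\beta(t,h)\ge\ga(\Phi(\ga+h)-\Phi(\ga))\ge(p-1)\ga^{p-1}h$. So \eqref{eq-Y} holds
if $\kappa_0$ is small.

If $p<2$, take $q_0\in C_0^\infty((\frac15,\frac25))$ which is odd about $\frac3{10}$ and
equals a positive constant near $I$. On $[0,\frac12]$, put
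\[
 \omega(t)=\int_0^t\Phi^{-1}(q_0(r))\,dr\quad\text{and}\quad
 \phi_1=\phi_2=\omega-\Phi^{-1}\Bigl(\frac{q_0'}{2\ga}\Bigr).
\]
After multiplying $q_0$ by a small constant, we have $|\phi_l|\le\ga$. Note that
$\beta(t,\sigma\omega)=\sigma q_0'$. Outside $I$ we have $h'=0$ and $h\ge0$, and so
\eqref{eq-Y} holds there. Near $I$, $\omega'$ is a positive constant and $\phi_l=\omega$.
If $\kappa_0$ is so small that $|h'|\le\frac12\omega'$ there, then $\Phi(Y')$ is smooth and
\[
 (\Phi(Y'))'\le C|h''|\le Ca\zeta^{N-2}\le Ca^{2-p}h^{p-1}\quad\text{on }I,
\]
with $C$ independent of $a$. Since $\beta(t,Y)=2\ga h^{p-1}$ on $I$, we again obtain
\eqref{eq-Y} for small $\kappa_0$.

In both cases, now let $\theta>0$ and define
\[
 q=\Phi(Y')-\theta\zeta\quad\text{and}\quad
 y(t)=\frac\eta2-\int_t^{1/2}\Phi^{-1}(q(r))\,dr .
\]
Then $\Phi(y')=q$ and $y\ge Y+\frac12\eta$. Moreover, $q=-\theta$ on $[0,\frac15]$ and $q=0$
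on $[\frac25,\frac12]$. By compactness, we can fix $\theta$ so small that for all
$a\in[0,\kappa_0]$,
\[
 q'\le\beta(t,Y)+\theta|\zeta'|\le\beta\bigl(t,Y+\tfrac12\eta\bigr)\le\beta(t,y)
 \quad\text{on }\bigl[\tfrac15,\tfrac25\bigr],
\]
and also so that $y(0)<\eta$ when $a=0$. When $a=\kappa_0$ we have $y(0)>\kappa_0$. As
$y(0)$ depends continuously on $a$, some $a$ gives $y(0)=k$.
\end{proof}

Call $e\in C(X)\cap\Nploc(X)$ a \emph{condenser potential} if $0\le e\le1$, the set
$S=\{0<e<1\}$ is nonempty and bounded, $\Cp(X\setm S)>0$, and $e$ is $p$-harmonic in $S$.
Such functions let us transfer one-dimensional computations to $X$.

\begin{lem}\label{lem-transfer}
Let $e$ be a condenser potential, and assume that both $y$ and $q=\Phi(y')$ belong to
$C^1([0,1])$. Then for all bounded $w\in\Np_0(S)$,
\[
 \int_Sg_{y\circ e+w}^p\,d\mu\ge\int_Sg_{y\circ e}^p\,d\mu-p\int_Sw\,q'(e)\,g_e^p\,d\mu .
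\]
\end{lem}

\begin{proof}
In a normed space, let $M(\xi;\zeta)=\lim_{t\to0+}(|\xi+t\zeta|^p-|\xi|^p)/pt$. Convexity
and homogeneity show that $|\xi+\zeta|^p\ge|\xi|^p+pM(\xi;\zeta)$ and that, for $a\in\R$,
\[
 M(\xi;\zeta+a\xi)=M(\xi;\zeta)+a|\xi|^p\quad\text{and}\quad
 M(a\xi;\zeta)=M(\xi;\Phi(a)\zeta).
\]
Since $q(e)w\in\Np_0(S)$, the minimality of $e$ and dominated convergence give
\[
 0\le\int_SM(De;D(q(e)w))\,d\mu=\int_S\bigl(M(y'(e)De;Dw)+w\,q'(e)g_e^p\bigr)\,d\mu .
\]
It remains to integrate the inequality
$g_{y\circ e+w}^p\ge g_{y\circ e}^p+pM(y'(e)De;Dw)$.
\end{proof}

We can now build a shield of arbitrarily small capacity. The essential feature is that the
threshold $\kappa$ does not depend on how small $k'$ is.

\begin{prop}\label{prop-shield}
Let $p\ne2$, let $e$ be a condenser potential and let $0<\eps<1$. Then there is
$\kappa\in(0,\eps]$ such that the following holds whenever $0<k'\le k\le\kappa$ and
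$\de=\frac12k'$.

There are a perforation $E$ of the set $\{\frac1{10}<e<\frac9{10},\ e\ne\frac12\}$ and
functions $\psi,\phi\in\Np_0(S)$, with norms at most $\eps$, such that $0\le\psi\le1$,
$\psi=1$ on $E$, $|\phi|\le\eps$ and $\phi$ is constant on each hole. Moreover, every
$z\in\Nploc(X)$ which is $p$-harmonic in $S\setm E$ has the following
properties\/\textup{:}
\begin{enumerate}
\item Let $c\ge0$. If $|z-\phi|\le\de$ on $E$, $|z|\le k+c$ on $\partial S\cap\{e=0\}$ and
$|z|\le k'+c$ on $\partial S\cap\{e=1\}$, then
\[
 |z|<k+c\ \text{ on }\bigl\{e=\tfrac1{10}\bigr\}\quad\text{and}\quad
 |z|<k'+c\ \text{ on }\bigl\{e=\tfrac9{10}\bigr\}.
\]
\item If $z=\phi$ on $E$ and $|z|\le2k$ on $\partial S$, then $|z|<\frac13\de$ on
$\{e=\frac12\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z=e^{-1}(T)$ and $d\nu=\ga\chi_Zg_e^p\,d\mu$, where $0<\ga\le\eps$. Then $Z$ is a
compact subset of $S$, and \eqref{eq-nu} follows from \eqref{eq-Cacc} and the continuity of
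$e$. Let $E^i$ be the perforations from Theorem~\ref{thm-hom}, and let $\psi_\al$ be as in
Step~2 of its proof. For large $i$, the balls $\La B_\al$ lie in the required set. Let
$\phi_1$, $\phi_2$ and $\kappa_0$ be given by Lemma~\ref{lem-ode}, and put
\[
 \psi=\sum_\al\psi_\al\quad\text{and}\quad
 \phi=\sum_\al\phi_{l(\al)}(e(x_\al))\psi_\al .
\]
By \eqref{eq-Fr}, $\|\phi\|_{\Np(X)}^p\le\|\psi\|_{\Np(X)}^p\le C\ga\int_Sg_e^p\,d\mu$. We fix
$\ga$ so that this is at most $\eps^p$, and set $\kappa=\min\{\frac12\kappa_0,\eps\}$. It
remains to choose $i$.

Apply Lemma~\ref{lem-ode} with $\eta=\frac13\de$, with both signs $\sigma$, and with each of
the two pairs of end values
\[
 (y(0),y(1))=(k-\de,k'-\de)\quad\text{and}\quad(y(0),y(1))=(2k,2k).
\]
Let $y$ be any of the four resulting functions. By \eqref{eq-ode} and the strict monotonicity
of $\Phi$, there is a continuous $\xi\ge0$ on $T$ such that
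\[
 q'=\ga\sum_{l=1}^2\Phi(y-\sigma\phi_l-\xi)\quad\text{on }T.
\]
Extend $\xi$ to a nonnegative continuous function on $[0,1]$. Let $b=y\circ e$, and define $J$
and $R$ using the functions $(\sigma\phi_l+\xi)\circ e$, $l=1,2$. For bounded $w\in\Np_0(S)$,
convexity and the fact that $q'=0$ outside $T$ give
\[
 R(b+w)\ge R(b)+p\int_Sw\,q'(e)\,g_e^p\,d\mu .
\]
Adding Lemma~\ref{lem-transfer} shows that $J(b+w)\ge J(b)$. So Theorem~\ref{thm-hom} applies.
The corresponding solutions $b_i$ satisfy $b_i\ge\sigma\phi$ on $E^i$, and they converge to $b$
uniformly on the compact set where $e\in\{\frac1{10},\frac12,\frac9{10}\}$. By
\eqref{eq-values}, we can fix $i$ so that in all four cases
\begin{gather*}
 b_i<y(0)\ \text{ on }\bigl\{e=\tfrac1{10}\bigr\},\qquad
 b_i<y(1)\ \text{ on }\bigl\{e=\tfrac9{10}\bigr\},\\
 b_i<\tfrac13\de\ \text{ on }\bigl\{e=\tfrac12\bigr\}.
\end{gather*}
Let $E=E^i$. Under the assumptions in (a), the comparison principle gives
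$\sigma z\le b_i+\de+c$ in $S\setm E$ for the first pair of end values. Under the assumptions in
(b), it gives $\sigma z\le b_i$ for the second pair. As $\sigma=\pm1$ is arbitrary, both
conclusions follow.
\end{proof}

\section{Contact sets of finely $p$-harmonic functions}\label{sect-contact}

We now surround $F$ by infinitely many shields.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{Step} 1. \emph{The set $U$.}
Fix $0<r_0<\min\{1,\frac18\diam X,\dist(F,X\setm\Om)\}$. For $j=0,1,\dots$, let
$r_j=2^{-j}r_0$ and
\[
 R_j=\{x:r_{j+1}<\dist(x,F)<r_j\}.
\]
Take a Lipschitz function $0\le h_j\le1$ which is $1$ where $\dist(\,\cdot\,,F)\le r_{j+1}$ and
$0$ where $\dist(\,\cdot\,,F)\ge r_j$, and such that $\{0<h_j<1\}\Subset R_j$. Choose a regular
open set $R_j'$ with $\{0<h_j<1\}\subset R_j'\Subset R_j$. Then $e_j=H_{R_j'}h_j$ is a condenser
potential, with $S_j:=\{0<e_j<1\}\Subset R_j$. The function
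\[
 \ell=\sum_{j=0}^\infty e_j:X\to[0,\infty]
\]
is continuous, vanishes outside $\Om$, and is infinite exactly on $F$. Furthermore,
$S_j=\{j<\ell<j+1\}$, and $e_j=\ell-j$ on $\overline{S_j}$.

Choose a decreasing sequence $\eps_j\in(0,1)$ such that
\begin{equation}\label{eq-eps}
 \sum_{j=0}^\infty\eps_j<\eps\quad\text{and}\quad
 \eps_j\le2^{-j}\inf_{x\in F}\mu(B(x,r_{j+1})).
\end{equation}
Let $\kappa_j$ be given by Proposition~\ref{prop-shield} for $e_j$ and $\eps_j$, and put
\[
 k_j=\min\{\kappa_0,\dots,\kappa_j\}\le\eps_j\quad\text{and}\quad\de_j=\tfrac12k_{j+1}.
\]
(From here on, $\kappa_0$ denotes the first of these thresholds.) Applying the proposition with
$k=k_j$ and $k'=k_{j+1}$, we obtain $E_j$, $\psi_j$ and $\phi_j$. Set
\[
 E=\bigcup_{j=0}^\infty E_j,\qquad U=\Om\setm E\qquad\text{and}\qquad
 f_0=\sum_{j=0}^\infty\phi_j\in\Np_0(\Om).
\]
Then $F\subset U$ and $\Cp(E_j)\le\eps_j$, so that $\Cp(E)<\eps$.

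\medskip
\emph{Step} 2. \emph{$U$ is a fine domain.}
The holes accumulate only at $F$, and so $U\setm F$ is open. If $x\in F$ and
$r_{j+1}<r\le r_j$, then $B(x,r)$ only meets $E_i$ for $i\ge j$. Using a Lipschitz cutoff for
the numerator and \eqref{eq-Fr} for the denominator, we get from \eqref{eq-eps} that
\[
 \frac{\cp(E\cap B(x,r),B(x,2r))}{\cp(B(x,r),B(x,2r))}
 \le\frac{C}{\mu(B(x,r))}\sum_{i=j}^\infty\Cp(E_i)\le C2^{-j}.
\]
Hence $E$ is thin at $x$, and $U$ is finely open.

Suppose that $U=U_1\cup U_2$, where $U_1$ and $U_2$ are disjoint and finely open. For each hole
$K$, with its ball $B$, the set $B\setm K$ lies in a domain contained in
$\La B\setm K\subset U$. By Lemma~\ref{lem-glue}, it lies in one of the sets $U_l$, and we assign
$K$ to that set. Let $W$ be the union of $U_1$ and all holes assigned to it.

Fix $m$, and add to each $U_l$ the holes from $E_0,\dots,E_m$ assigned to it. This amounts to
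adding the corresponding open balls $B$. We thus obtain a partition of
$\Om\setm\bigcup_{j>m}E_j$ into two finely open sets. The function $\Psi_m=\sum_{j>m}\psi_j$
equals $1$ on $\bigcup_{j>m}E_j$. By Lemma~\ref{lem-glue}\,(a), $g_{\Psi_m}$ is a $p$-weak upper
gradient of $(1-\Psi_m)\chi_W$ in $\Om$. As $m\to\infty$, we have $\Psi_m\to0$ both pointwise and
in $\Np(X)$. Therefore $\chi_W\in\Np(\Om)$ has zero energy. By Lemma~\ref{lem-glue}\,(b), one of
the finely open sets $U_1$ and $U_2$ has capacity zero, and is thus empty.

\medskip
\emph{Step} 3. \emph{The solutions vanish on $F$.}
Let $f\in\Nploc(X)$ satisfy
\begin{equation}\label{eq-f}
 |f|\le\de_0\ \text{ on }X\setm\Om\quad\text{and}\quad
 |f-f_0|\le\de_j\ \text{ on }E_j,\quad j=0,1,\dots.
\end{equation}
Let $z_m=H_{\Om_m}f$, where $\Om_m=\Om\setm(E_0\cup\dots\cup E_m)$. This function is bounded.
For fixed $m$, consider the sets
\[
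 G_j=\bigl\{|\ell-j|\le\tfrac1{10}\bigr\},\quad0\le j\le m,\qquad\text{and}\qquad
 G_{m+1}=\bigl\{\ell\ge m+\tfrac9{10}\bigr\}.
\]
They do not meet $E_0\cup\dots\cup E_m$. We claim that
\begin{equation}\label{eq-gaps}
 |z_m|\le k_j\quad\text{on }G_j,\quad0\le j\le m+1.
\end{equation}
If not, then
\[
 c:=\max_{0\le j\le m+1}\Bigl(\sup_{G_j}|z_m|-k_j\Bigr)>0.
\]
Proposition~\ref{prop-shield}\,(a) applies with this $c$ in each $S_j$, $j\le m$. By compactness
and continuity, it gives
\[
 \max_{\{\ell=j+1/10\}}|z_m|<k_j+c\quad\text{and}\quad
 \max_{\{\ell=j+9/10\}}|z_m|<k_{j+1}+c .
\]
Also $|z_m|\le\de_0\le k_0$ outside $\Om$. Comparing $z_m$ with constants in the open sets
$\Om\cap\{|\ell-j|<\frac1{10}\}$, $j\le m$, and $\{\ell>m+\frac9{10}\}$, we find that
$\sup_{G_j}|z_m|<k_j+c$ for all $j\le m+1$. This contradicts the choice of $c$ and proves
\eqref{eq-gaps}.

Let $m'\ge m$. By \eqref{eq-gaps}, $|z_{m'}|\le k_{m+1}\le\eps_{m+1}$ on
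$\{\ell=m+\frac9{10}\}$. Moreover, $|f|\le2\eps_{m+1}$ on $E_j$ for $j>m$. The comparison
principle gives
\begin{equation}\label{eq-inner}
 |z_{m'}|\le2\eps_{m+1}\quad\text{on }\bigl\{\ell\ge m+\tfrac9{10}\bigr\}.
\end{equation}
Another comparison, in $\Om_m\cap\{\ell<m+\frac9{10}\}$, then shows that
$|z_{m'}-z_m|\le4\eps_{m+1}$ on all of $X$. Hence $z_m$ converges uniformly to a bounded function
$z$. Its restriction to $U$ is continuous, $z=f$ outside $U$, and $z=0$ on $F$ by
\eqref{eq-inner}. From \eqref{eq-gaps} we also get
\begin{equation}\label{eq-levels}
 |z|\le k_j\quad\text{on }\{\ell=j\},\quad j=0,1,\dots.
\end{equation}

Every $w\in f+\Np_0(U)$ is a competitor for every $z_m$. So $z_m-f$ is bounded in $\Np(X)$,
whence $z-f\in\Np_0(U)$ and
\[
 \int_\Om g_z^p\,d\mu\le\liminf_{m\to\infty}\int_\Om g_{z_m}^p\,d\mu\le\int_\Om g_w^p\,d\mu .
\]
Since $g_z=g_w$ a.e.\ in $E$, the function $z$ solves the Dirichlet problem in $U$ with data $f$.
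In particular, it is finely $p$-harmonic in $U$ and $p$-harmonic in $U\setm F$.

\medskip
\emph{Step} 4. \emph{The functions $u$ and $v$.}
Let $h$ be a Lipschitz function with $h=1$ outside $\Om$ and $h=0$ where
$\dist(\,\cdot\,,F)\le r_0$. Let $u$ and $v$ be the solutions from Step~3 with data
\[
 f_0\qquad\text{and}\qquad f_0+\de_0h+\sum_{j=0}^\infty\de_j\psi_j,
\]
respectively. Both data satisfy \eqref{eq-f}. Thus (a) holds and $u=v=0$ on $F$. Define
$\de(r)=\de_j$ for $r_{j+1}<r\le r_j$, and $\de(r)=\de_0$ for $r>r_0$. Then \eqref{eq-data}
implies \eqref{eq-f}, which proves~(c).

On $E_j$ we have $u=v-\de_j=\phi_j$, and by \eqref{eq-levels} both $|u|$ and $|v-\de_j|$ are at
most $2k_j$ on $\partial S_j$. Proposition~\ref{prop-shield}\,(b), applied to $u$ and to
$v-\de_j$, shows that
\[
 v-u>\tfrac13\de_j\quad\text{on }\bigl\{\ell=j+\tfrac12\bigr\}.
\]
We also have $v-u\ge\de_j$ outside $\Om$ and on $E_0\cup\dots\cup E_j$. By comparison in
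$\Om_j\cap\{\ell<j+\frac12\}$, it follows that $v-u\ge\frac13\de_j$ wherever
$\ell\le j+\frac12$. These sets exhaust $X\setm F$, and (b) is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Rn}]
When $p\le n$, all points of $\R^n$ have capacity zero, so the preceding construction applies.
The holes are closed balls by Lemma~\ref{lem-hole}. Each $\Om_m$ is therefore regular, and the
two data used in Step~4 are locally constant on $\partial\Om_m$. Hence the corresponding
functions $z_m$ are continuous on $\overline\Om$, and so are their uniform limits $u$ and $v$.
\end{proof}

\begin{remark}
The numbers $\eps_j$ may tend to zero as fast as we like. Given any nondecreasing function
$\omega:(0,\infty)\to(0,\infty)$, we can thus arrange that
\[
 \Cp(\{x\in E:\dist(x,F)<r\})\le\omega(r)\quad\text{for all }r>0.
\]
So the strong comparison principle cannot be restored by replacing thinness with any faster
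rate of decay of the capacity.
\end{remark}

\section{Superharmonic functions with the same Riesz measure}\label{sect-Riesz}

In this section the absorption is provided by the vertical sides of $Q$ rather than by holes. We
alternate strips in which $\nabla u=0$ with strips in which $\nabla u\ne0$, and finish with an
iteration of De Giorgi type.

\begin{proof}[Proof of Theorem~\ref{thm-Riesz}]
Let $\theta(s)=-1/s-1/(1-s)$. Define $Y(x,s)=e^{Ax+\theta(s)}$ for $0<s<1$, and $Y(x,s)=0$
otherwise. For $0<s<1$, writing $P=A^2+\theta'(s)^2$, we have
\[
 \Delta_pY=Y^{p-1}P^{p/2-1}
 \Bigl((p-1)P+\theta''\Bigl(1+(p-2)\frac{(\theta')^2}{P}\Bigr)\Bigr).
\]
Since $\theta''=o((\theta')^2)$ at both end points, we can fix $A\ge1$ so that
$(p-1)P\ge p|\theta''|$ on $(0,1)$. Then $\Delta_pY\ge0$. The derivatives of $\theta$ have only
polynomial singularities, so $Y$, $|\nabla Y|^{p-2}\nabla Y$ and $\Delta_pY$ are smooth on $\R^2$.

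Let $t_j=1/j$ and $\tau_j=\frac12(t_j-t_{j+1})$, and put
\[
 u(x,t)=-\sum_{j=1}^\infty e^{-2A/\tau_j}\,
 Y\Bigl(\frac{x}{\tau_j},\frac{t-t_{j+1}}{\tau_j}\Bigr)
 \quad\text{and}\quad f=-\Delta_pu\ge0 .
\]
The terms have disjoint supports. On $\overline Q$, each derivative of the $j$th term, and of its
$p$-Laplacian, tends to zero faster than any power of $\tau_j$. Hence
$u,f\in C^\infty(\overline Q)$. Let $L_j$ and $D_j$ be the horizontal strips in $Q$ where
$(t-t_{j+1})/\tau_j$ belongs to $(\frac13,\frac23)$ and to $(1,2)$, respectively. Both lie between
the levels $t_{j+1}$ and $t_j$, and
\begin{equation}\label{eq-strips}
 |\nabla u|\ge e^{-Cj^2}\ \text{ in }L_j,\qquad\nabla u=0\ \text{ in }D_j .
\end{equation}
Here and below, $C$ depends only on $p$.

For $\de>0$, let $v\in C(\overline Q)\cap W^{1,p}(Q)$ solve $-\Delta_pv=f$ with boundary values
$u+\de x(1-x)t_+$. Then $w=v-u$ is not identically zero, it vanishes on the vertical sides and on
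the bottom of $Q$, and $0\le w\le\de$ by the weak comparison principle. The field
$V=|\nabla v|^{p-2}\nabla v-|\nabla u|^{p-2}\nabla u$ is divergence free. With
$a=(|\nabla u|+|\nabla w|)^{p-2}$, it satisfies the standard inequalities
\[
 V\cdot\nabla w\ge a|\nabla w|^2/C\quad\text{and}\quad|V|\le Ca|\nabla w|,
\]
where the right-hand sides are read as $0$ when $\nabla w=0$. Set
\[
 M_j=\sup_{Q\cap\{t<t_j\}}w,\qquad I_j=\int_{Q\cap\{t<t_j\}}a|\nabla w|^2\,dx\,dt,
\]
and let $q=\max\{p,2\}$ and $r=\min\{p,2\}$.

Test the equation $\operatorname{div}V=0$ with $\zeta(t)^qw$, where $\zeta$ decreases linearly
from $1$ to $0$ across $D_j$ if $p>2$, and across $L_j$ if $p<2$. By \eqref{eq-strips}, we have
$a=|\nabla w|^{p-2}$ on this strip in the first case, and $a\le e^{Cj^2}$ in the second. In both
cases Young's inequality gives
\begin{equation}\label{eq-I}
 I_{j+1}\le e^{Cj^2}M_j^q .
\end{equation}

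On the other strip, i.e.\ on $L_j$ if $p>2$ and on $D_j$ if $p<2$, we have
$|\nabla w|^r\le e^{Cj^2}a|\nabla w|^2$. By Fubini's theorem, this strip contains a horizontal
segment joining the vertical sides, along which $w$ is absolutely continuous and
$\int_0^1|\partial_xw|^r\,dx\le e^{Cj^2}I_j$. As $w$ vanishes at its end points,
$w^r\le e^{Cj^2}I_j$ on the segment. The weak comparison principle in the rectangle below the
segment yields
\begin{equation}\label{eq-M}
 M_{j+1}^r\le e^{Cj^2}I_j .
\end{equation}

Combining \eqref{eq-I} and \eqref{eq-M}, we obtain $M_{j+2}\le e^{Cj^2}M_j^\beta$, where
$\beta=q/r>1$ because $p\ne2$. Since $M_1\le\de$, iteration shows that
\[
 \beta^{-m}\log M_{2m+1}\le\log\de+C\sum_{i=1}^\infty i^2\beta^{-i}\le-1
 \quad\text{for all }m,
\]
provided that $\de$ is small enough. Then $M_{2m+1}\to0$, and so $w=0$ in $(0,1)\times(-1,0]$.
\end{proof}

\end{document}
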